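\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[letterpaper,margin=0.95in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{assn}[theorem]{Assumption}

\newcommand{\Ti}{T_{\infty}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Et}{\mathcal{E}_{\tau}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Zo}{\hat Z^{(1)}_t}
\newcommand{\Zt}{\hat Z^{(2)}_t}
\renewcommand{\epsilon}{\varepsilon}
\parskip \medskipamount

\title{A short proof of two site localisation for the parabolic Anderson model
on critical Galton-Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
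\maketitle

\begin{abstract}
Archer and Pein showed that the parabolic Anderson model with Pareto potential
on a critical Galton-Watson tree conditioned to survive localises at two sites
almost surely, and at one site with high probability. We give a short,
self-contained proof of both statements, with the same localisation sites.
Gershgorin's theorem attaches an eigenfunction to each site of high potential.
The logarithm of its weight in the solution is close to an affine function of
time, and a union bound shows that no three of these lines nearly meet. The
argument also shows that the almost sure result does not need super-polynomial
offspring tails: it holds throughout the normal domain of attraction of a stable
law of index $\beta\in(1,2]$.
\end{abstract}

\section{Introduction}

Let $\Ti$ be a critical Galton-Watson tree conditioned to survive, with root
$O$. This paper concerns the long-time behaviour of the parabolic Anderson model
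(PAM)
\begin{equation}\label{eqn:PAM}
\begin{aligned}
\partial_t u(t,v)&=\sum_{y\sim v}[u(t,y)-u(t,v)]+\xi(v)u(t,v),
   &&t>0,\ v\in\Ti,\\
u(0,v)&=\one\{v=O\}, &&v\in\Ti,
\end{aligned}
\end{equation}
where the potential $\xi$ is an i.i.d.\ field on the vertices. As usual, by the
solution we mean the one given by the Feynman-Kac formula
\begin{equation}\label{eqn:FK}
u(t,v)=\mathbb E\left[\exp\left\{\int_0^t\xi(X_s)\,ds\right\}\one\{X_t=v\}\right],
\end{equation}
in which the random walk $X$ starts at $O$ and jumps to each neighbour at rate
$1$. Its total mass is $U(t)=\sum_v u(t,v)$. For general background see
\cite{GM90,Kon16}.

A heavy-tailed potential forces nearly all of the mass onto very few sites. For
the Pareto potential on $\Z^d$, K\"onig, Lacoin, M\"orters and Sidorova
\cite{KLMS09} proved that one site suffices with high probability and two sites
suffice almost surely, the second being needed while the mass moves from one
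peak to the next. Finer asymptotics for $U(t)$, which build on this theorem,
were recently found by Sidorova \cite{Sid26}. On supercritical Galton-Watson
trees the model has been studied for double-exponential potentials
\cite{dHKdS21,dHW22}.

Archer and Pein \cite{AP23} established the analogue of the theorem of
\cite{KLMS09} on $\Ti$. They split \eqref{eqn:FK} into six families of paths.
Five are shown to be negligible, two of them by counting paths, and the sixth is
compared with principal eigenfunctions on random time-dependent domains. This
requires estimates on the tree and the potential that are accurate to powers of
a logarithm, and a second argument for the single site statement. Our purpose is
to obtain both statements from one elementary argument.

The setting is that of \cite{AP23}. We write $\bP$ for the law of $\Ti$ (see
Definition \ref{def:tree}) and $\mu=(\mu_k)_{k\ge0}$ for its offspring
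distribution.

\begin{assn}\label{assn}
The law $\mu$ has mean $1$ and lies in the normal domain of attraction of a
stable law of index $\beta\in(1,2]$. Equivalently, it has mean $1$, and either
$\beta=2$ and its variance is positive and finite, or $\beta<2$ and
$\mu([k,\infty))\sim ck^{-\beta}$ for some $c>0$.
\end{assn}

Set $d=\frac{\beta}{\beta-1}$, fix $\alpha>d$ and set $q=\frac{d}{\alpha-d}$.
Given the tree, the variables $\xi(v)$ are independent with
$\cP(\xi(v)\ge x)=x^{-\alpha}$ for $x\ge1$. The joint law of tree and potential
is $P$. Let $|v|$ be the distance from $O$ to $v$, put
$\zeta(v)=\xi(v)-\deg v$, and define, as in \cite{AP23},
\begin{equation}\label{eqn:psi}
\psi_t(v)=\left[\zeta(v)-\frac{|v|}{t}\log\zeta(v)\right]\one\{t\zeta(v)\ge|v|\}.
\end{equation}
Let $\Zo$ maximise $\psi_t$ over $\Ti$, and let $\Zt$ maximise it over the
remaining vertices, with ties broken by any fixed rule. We will see in Section
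\ref{sec:sites} that these maximisers exist.

\begin{theorem}\label{thm:two}
Under Assumption \ref{assn}, $P$-almost surely,
\[
\frac{u(t,\Zo)+u(t,\Zt)}{U(t)}\to1\qquad\text{as }t\to\infty.
\]
\end{theorem}

The same proof shows that at a typical time the first site is enough.

\begin{theorem}\label{thm:one}
Under Assumption \ref{assn},
\[
\frac{u(t,\Zo)}{U(t)}\to1\qquad\text{in $P$-probability as }t\to\infty.
\]
\end{theorem}

\begin{rmk}
\begin{enumerate}
\item Theorem \ref{thm:one} is \cite[Theorem 1.6]{AP23}. Theorem \ref{thm:two}
contains \cite[Theorem 1.5]{AP23}, where the tails of $\mu$ are assumed to decay
faster than every power. (We refer throughout to the arXiv version.) We use no
result from that paper, and we do not revisit its theorems on the sizes of
$U(t)$, $|\hat Z_t^{(i)}|$ and $\log u(t,v)$.
\item In \cite{AP23} the functional $\psi_t$ is also written as a supremum over
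an auxiliary parameter. That expression agrees with \eqref{eqn:psi} wherever
either exceeds $1$, and only such values matter below.
\item The law of the tree enters only through Proposition \ref{prop:tree}. Both
theorems therefore hold, under $\cP$, on any fixed tree that satisfies the
conclusions of that proposition for some $d\ge1$, provided $\alpha>d$.
\end{enumerate}
\end{rmk}

The strategy is to restrict \eqref{eqn:PAM} to a large ball and diagonalise it.
High values of $\xi$ are far apart from one another, so Gershgorin's theorem
gives one eigenvalue for each high site $z$, and the corresponding eigenfunction
is close to $\delta_z$ in $\ell^1$. On a tree, its value at $O$ is a product
along the path from $O$ to $z$. It follows that the logarithm of its weight in
$u(t,\cdot)$ is approximately
\begin{equation}\label{eqn:line}
L_z(t)=t\zeta(z)-|z|\log\zeta(z).
\end{equation}
The highest of these lines are of size about $t^{q+1}$, and the error in the
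approximation is smaller by a \emph{power} of $t$. Two lines can cross. For a
third to pass near the crossing point, however, one potential value has to fall
in a very short interval. Since we have a power of $t$ to spare, first moment
bounds and the volume growth exponent are enough to exclude this. There is no
counting of paths, so large degrees cause little trouble.

Several ingredients come from earlier work. The functional \eqref{eqn:psi}, and
the principle that two site localisation should follow from a gap between its
first and third values, are from \cite{KLMS09,AP23}. The closest precedent for
our method is the work of Fiodorov and Muirhead \cite{FM14}, who proved single
site localisation in probability for Weibull potentials on $\Z^d$ by expanding
in all eigenfunctions of a box and showing that one term dominates. They in turn
rely on the correspondence between high peaks and top eigenvalues developed by
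Astrauskas, see \cite{Ast16}. The recursion \eqref{eqn:m} is the classical one
for Schr\"odinger operators on trees \cite{AAT73}, and averaging over a single
potential value, as in \eqref{eqn:wegner}, is the idea behind Wegner's estimate
\cite{Weg81}. What we add is the treatment of the eigenfunctions by diagonal
dominance (Proposition \ref{prop:spectral}) and the three-line argument, which
handles a whole dyadic time interval at once (Proposition \ref{prop:gap}).

Section \ref{sec:tree} contains the facts we need about the tree, and Section
\ref{sec:potential} those about the potential. Section \ref{sec:sites} bounds
the number of near-maximisers of $\psi_t$, and Section \ref{sec:spectral}
describes the eigenfunctions. Theorems \ref{thm:two} and \ref{thm:one} are
deduced in Sections \ref{sec:two} and \ref{sec:one}.

\textbf{Notation.} The letters $c,C$ denote positive finite constants that may
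change from line to line. Other recurring symbols are listed below.
\begin{center}
\begin{tabular}{|l|l|}
\hline
Notation & Meaning\\
\hline
$B_r$, $\#B_r$ & the ball $\{v:|v|\le r\}$ and its number of vertices\\
$v\prec z$ & $v$ is one of the $|z|$ strict ancestors of $z$\\
$\delta_z$ & the indicator function of the vertex $z$\\
$\tau$ & a power of $2$; we consider times $t\in[\tau,2\tau)$\\
$R,h,g,w$ & radius, height, gap and tolerance, see \eqref{eqn:scales}\\
$B$, $F$ & $B=B_R$, and $F=\{z\in B:\xi(z)>h\}$ is the set of high sites\\
$S_t$ & the near-maximisers of $\psi_t$, see \eqref{eqn:S}\\
\hline
\end{tabular}
\end{center}

\section{The critical Galton-Watson tree conditioned to survive}\label{sec:tree}

We use Kesten's construction \cite{Kes86}.

\begin{defn}\label{def:tree}
The tree $\Ti$ has an infinite line of descent $O=s_0,s_1,s_2,\dots$, its
backbone. Each $s_j$ has $k$ children with probability $k\mu_k$, and $s_{j+1}$
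is a uniform choice among them. Each of the other children is the root of an
ordinary Galton-Watson tree with offspring law $\mu$. All these choices are
independent.
\end{defn}

Let $f$ be the generating function of $\mu$. The number of children of $s_j$ off
the backbone has generating function $f'$. It has a positive finite mean if
$\beta=2$, and a tail asymptotic to a multiple of $k^{-(\beta-1)}$ if $\beta<2$.
Hence, by the standard Abelian theorem in the second case
\cite[Section XIII.5]{Fel71},
\begin{equation}\label{eqn:f}
cx^{\beta-1}\le1-f'(1-x)\le Cx^{\beta-1}\quad(0\le x\le1),\qquad
\sum_k k^{1+p}\mu_k<\infty\quad(p<\beta-1).
\end{equation}

\subsection{Volumes and degrees in $\Ti$}

Part (i) of the next proposition is known in sharper form
\cite[Propositions 2.5 and 2.6]{CK08}. We include a proof for completeness.

\begin{prop}\label{prop:tree}
Under Assumption \ref{assn}, the following hold $\bP$-almost surely.
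\begin{enumerate}[(i)]
\item $\#B_r=r^{d+o(1)}$ as $r\to\infty$.
\item For each $\delta\in(0,1)$ there is $\kappa\in(0,1)$ such that, for all
large integers $r$,
\[
\max_{z\in B_r}\sum_{v\prec z}\log(1+r^{-\delta}\deg v)\le r^{1-\kappa}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $Y_n$ count the vertices in generations $0,\dots,n$ of an ordinary
Galton-Watson tree. For $\theta\in(0,1)$ put $x_n=1-\bE[e^{-\theta Y_n}]$. This
sequence is nondecreasing, and the branching property gives
\[
1-x_n=e^{-\theta}f(1-x_{n-1}),\qquad
\bE[e^{-\theta\#B_r}]=e^{-\theta(r+1)}\prod_{n=0}^{r-1}f'(1-x_n).
\]
Fix $\eta\in(0,1)$ and note that $(d-1)(\beta-1)=1$. Since
$x_n\le\theta\bE[Y_n]=\theta(n+1)$, the choice $\theta=r^{-d-\eta}$ yields
\[
\bP(\#B_r\ge r^{d+\eta})\le2\,\bE[1-e^{-\theta\#B_r}]
\le C\theta r+Cr(\theta r)^{\beta-1}\le Cr^{-\eta(\beta-1)}.
\]
For the other direction, integrating \eqref{eqn:f} gives
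$f(1-x)\le1-x+Cx^\beta$. Thus
\[
x_n-x_{n-1}\ge(1-e^{-\theta})(1-x_{n-1})-Cx_{n-1}^\beta\ge\theta/4
\]
as long as $x_{n-1}\le c\theta^{1/\beta}$ for a small enough $c$, and so
$x_n\ge\min\{n\theta/4,c\theta^{1/\beta}\}$. Take $\theta=r^{-d+\eta}$. For
$n\ge r/2$ we get $x_n\ge cr^{1-d+\eta/\beta}$, hence
$f'(1-x_n)\le1-cr^{-1+\eta/d}$. Therefore
\[
\bP(\#B_r\le r^{d-\eta})\le e\,\bE[e^{-\theta\#B_r}]\le C\exp\{-cr^{\eta/d}\}.
\]
Both bounds are summable over powers of $2$, and (i) follows from
Borel-Cantelli and monotonicity.

(ii) It is enough to treat rational $\delta$. Put $p=(\beta-1)/2$ and
$\kappa=\delta p/2$, and let $A_r$ be the event that the inequality fails at
$r$. This event is determined by $B_r$. Let $\mathbf Q$ be the law of an
ordinary Galton-Watson tree, and $k_v$ the number of children of $v$. With
$W(k)=(1+r^{-\delta}(k+1))^p\le1+r^{-2\kappa}(k+1)^p$, induction on $n$ and
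\eqref{eqn:f} give
\[
\bE_{\mathbf Q}\Big[\sum_{|z|=n}\prod_{v\prec z}W(k_v)\Big]
=\Big(\sum_k k\mu_kW(k)\Big)^n\le\exp\{Cnr^{-2\kappa}\}.
\]
By Markov's inequality,
$\mathbf Q(A_r)\le(r+1)\exp\{Cr^{1-2\kappa}-pr^{1-\kappa}\}$. Summing over the
possible positions of $s_r$ shows that the law of $B_r$ under $\bP$ has density
$\#\{v:|v|=r\}$ with respect to its law under $\mathbf Q$; this is the usual
size-biasing \cite{LPP95}. Hence
$\bP(A_r\cap\{\#B_r\le r^{d+1}\})\le r^{d+1}\mathbf Q(A_r)$, which is summable
in $r$. Borel-Cantelli and (i) complete the proof.
\end{proof}

From now on we fix a tree with properties (i) and (ii). Constants, $o(\cdot)$
terms and the meaning of ``large'' may depend on this tree and on $\alpha$, but
they are uniform in the potential, the vertices, and $t\in[\tau,2\tau)$.

\subsection{Random walk on the tree}

\begin{lem}\label{lem:walk}
For all $t>0$ and integers $r\ge1$,
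$\ \mathbb P(\sup_{s\le t}|X_s|\ge r)\le\#B_r\,(et/r)^r$. In particular $X$ does
not explode.
\end{lem}

\begin{proof}
Construct $X$ from independent rate $1$ Poisson clocks on the directed edges.
For $X$ to reach a given vertex of generation $r$ by time $t$, the $r$ edges
leading to it must ring in order, at some times $0<t_1<\dots<t_r\le t$. The
expected number of such $r$-tuples of rings is $t^r/r!\le(et/r)^r$. Now sum over
the vertices of generation $r$.
\end{proof}

\section{Estimates on the potential}\label{sec:potential}

Let $\kappa$ be given by Proposition \ref{prop:tree}(ii) for
$\delta=\frac{q}{2(q+2)}$, and set $\gamma=\min\{q/8,\kappa/2\}$ and
$\epsilon=\frac{\gamma}{10\alpha}$. For a large power $\tau$ of $2$ define
\begin{equation}\label{eqn:scales}
R=\lceil\tau^{q+1+\epsilon}\rceil,\qquad h=\tau^{q-\epsilon},\qquad
g=\tau^{q/2},\qquad w=\tau^{q+1-\gamma}.
\end{equation}
Thus $R$ is a little more than the distance to the localisation sites, and $h$
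is a little less than their potential. The exponents are chosen so that
\begin{equation}\label{eqn:small}
R^\delta\le g=o(h),\qquad w=o(\tau h),\qquad
\tau\sqrt g+R/\sqrt g+R^{1-\kappa}=o(w).
\end{equation}
Write $B=B_R$ and $F=\{z\in B:\xi(z)>h\}$. Since $(q+1)d=q\alpha$, the expected
size of $F$ is at most
\begin{equation}\label{eqn:N}
N:=h^{-\alpha}\#B_{R+1}=\tau^{(\alpha+d)\epsilon+o(1)}\le\tau^{\gamma/5}.
\end{equation}
The Pareto density is at most $\alpha h^{-\alpha-1}$ above $h$, so for every
interval $I$ of length $|I|$,
\begin{equation}\label{eqn:density}
\cP(\xi(z)>h,\ \xi(z)\in I)\le\alpha h^{-\alpha}\,|I|/h.
\end{equation}

\begin{lem}\label{lem:good}
Let $\Et$ be the event that all of the following hold.
\begin{enumerate}[(a)]
\item $2\tau\xi(v)<\max\{|v|,R\}$ for every $v\in\Ti$.
\item $\deg z\le\sqrt g$ and $\sum_{v\prec z}\xi(v)\le R\sqrt g$ for every
$z\in F$.
\item $|\xi(z)-\xi(x)|\ge2g$ for every $z\in F$ and $x\in B\setminus\{z\}$.
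\item Some $z\in B_{\tau h}$ has $\xi(z)\ge h(\log\tau)^2$.
\end{enumerate}
There is $c>0$ such that $\cP(\Et^c)\le\tau^{-c}$ for all large $\tau$.
\end{lem}

\begin{proof}
We bound the four failure probabilities in turn.

(a) As $(q+1)(\alpha-d)=\alpha$, a union bound over dyadic annuli gives
\[
\sum_{k\ge0}\#B_{2^{k+1}R}\Big(\frac{2\tau}{2^kR}\Big)^{\alpha}
=\tau^\alpha R^{d-\alpha+o(1)}=\tau^{-(\alpha-d)\epsilon+o(1)}.
\]

(b) We have $\sum_{z\in B}\deg z\le2\#B_{R+1}$, so at most
$2\#B_{R+1}/\sqrt g$ vertices of $B$ have degree above $\sqrt g$. Also,
$\sum_{v\prec z}\xi(v)$ is independent of $\xi(z)$ and has mean at most $CR$,
because $\alpha>1$. Each $z\in B$ is in $F$ with probability $h^{-\alpha}$, so a
union bound and Markov's inequality give $CN/\sqrt g\le C\tau^{-\gamma}$.

(c) If the pair $(z,x)$ violates (c), then $\xi(x)>h/2$ and $\xi(z)$ lies in an
interval of length $4g$ determined by $\xi(x)$. Summing \eqref{eqn:density} over
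pairs gives $CN^2g/h\le C\tau^{-\gamma}$.

(d) By independence, the failure probability is at most
$\exp\{-\#B_{\tau h}\,h^{-\alpha}(\log\tau)^{-2\alpha}\}
=\exp\{-\tau^{(\alpha-d)\epsilon+o(1)}\}$.
\end{proof}

\section{The concentration sites: near-maximisers of $\psi_t$}\label{sec:sites}

By Borel-Cantelli, $\Et$ almost surely holds for all large $\tau$. By (a), every
$\psi_t$ then has finite support, so $\Zo$ and $\Zt$ exist. For
$t\in[\tau,2\tau)$ set
\begin{equation}\label{eqn:S}
M_t=t\psi_t(\Zo),\qquad S_t=\{v\in\Ti:t\psi_t(v)\ge M_t-w\}.
\end{equation}
Recall the lines $L_z$ from \eqref{eqn:line}, which are defined when
$\zeta(z)>0$. Let
\[
G=\{z\in F:\tau\zeta(z)>2|z|\}.
\]
For $z\in G$ and $t\ge\tau$ we have $t\psi_t(z)=L_z(t)$.

\begin{lem}\label{lem:psi}
For large $\tau$, on $\Et$ and for all $t\in[\tau,2\tau)$, we have
$M_t-w>th$ and $S_t\subset G$. Moreover $L_z(t)\le t\psi_t(z)$ for all $z\in F$.
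\end{lem}

\begin{proof}
The site $z$ in (d) belongs to $F$, so $\zeta(z)\ge\frac12h(\log\tau)^2$ by (b),
and hence $z\in G$. By (a), $\log\zeta(z)\le C\log\tau$. Therefore
$\psi_t(z)\ge\zeta(z)-h\log\zeta(z)\ge2h$, and $M_t-w>th$ by \eqref{eqn:small}.

To prove $S_t\subset G$ we check that $\psi_t\le h$ off $G$. If $v\notin B$,
then $\psi_t(v)=0$ by (a). If $v\in B\setminus F$, then
$\psi_t(v)\le\max\{\zeta(v),1\}\le h$, where we used $x-x\log x\le1$ for the
case $0<\zeta(v)<1$. Finally, if $z\in F\setminus G$, then $t\zeta(z)\le4|z|$,
while $\zeta(z)\ge h/2$ by (b). Hence $L_z(t)\le|z|(4-\log\zeta(z))\le0$. As
$t\psi_t(z)$ equals $L_z(t)$ or $0$, we get $L_z(t)\le t\psi_t(z)\le0$, which
also proves the last claim.
\end{proof}

The next proposition is where the numbers one and two in the theorems come from.

\begin{prop}\label{prop:gap}
For large $\tau$:
\begin{enumerate}[(i)]
\item $\cP(\Et\cap\{\#S_t\ge2\})\le\tau^{-\gamma/4}$ for each
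$t\in[\tau,2\tau)$;
\item $\cP(\Et\cap\{\#S_t\ge3\text{ for some }t\in[\tau,2\tau)\})
\le\tau^{-\gamma/4}$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $z\in B$, $s\ge\tau$ and $\ell\in\mathbb R$. The values of $\xi(z)$ for
which $z\in G$ form a half-line. On it, $L_z(s)$ has derivative
$s-|z|/\zeta(z)\ge\tau/2$ with respect to $\xi(z)$. So the condition
$|L_z(s)-\ell|\le3w$ confines $\xi(z)$ to an interval of length $12w/\tau$, and
\eqref{eqn:density} gives
\begin{equation}\label{eqn:wegner}
\cP(z\in G,\ |L_z(s)-\ell|\le3w)\le Ch^{-\alpha}\frac{w}{\tau h}
=Ch^{-\alpha}\tau^{\epsilon-\gamma}.
\end{equation}

(i) On this event, Lemma \ref{lem:psi} provides distinct $x,z\in G$ with
$|L_z(t)-L_x(t)|\le w$. Condition on $\xi(x)$, apply \eqref{eqn:wegner} and sum
over pairs. The result is at most $CN^2\tau^{\epsilon-\gamma}$.

(ii) For $x,y\in G$, let $s_{xy}$ be the first point of $[\tau,2\tau]$ at which
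$|L_y-L_x|$ attains its minimum over that interval. This time is a function of
$\xi(x)$ and $\xi(y)$ alone. Suppose that $\Et$ holds and that some $S_t$
contains three distinct sites. They lie in $G$, and we label them so that
$\zeta(x)\le\zeta(z)\le\zeta(y)$. The affine function $L_y-L_x$ has modulus at
most $w$ at $t$, and hence also at $s_{xy}$. Therefore
$|t-s_{xy}|(\zeta(y)-\zeta(x))\le2w$. Since $L_z$ has the middle slope,
\[
|L_z(s_{xy})-L_x(s_{xy})|\le|L_z(t)-L_x(t)|+|t-s_{xy}|(\zeta(z)-\zeta(x))\le3w.
\]
The time $t$ has now been eliminated: it suffices to bound the probability that
there are distinct $x,y,z\in G$ with $|L_z(s_{xy})-L_x(s_{xy})|\le3w$. Condition
on $\xi(x)$ and $\xi(y)$, apply \eqref{eqn:wegner} and sum over ordered triples.
The result is at most $CN^3\tau^{\epsilon-\gamma}$.

By \eqref{eqn:N} and $\epsilon\le\gamma/10$, both bounds are at most
$C\tau^{-3\gamma/10}$.
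\end{proof}

\section{Spectral results}\label{sec:spectral}

In this section $\tau$ is large, $t\in[\tau,2\tau)$ and we work on $\Et$. No
further probability estimates for the potential are needed.

\subsection{Restriction to the ball}

Let $H$ be the symmetric matrix indexed by $B$ with $H(x,x)=\zeta(x)$,
$H(x,y)=1$ if $x\sim y$, and all other entries zero. Degrees are always those of
$\Ti$, and functions on $B$ are extended by zero. Then $e^{tH}\delta_O$ is the
contribution to \eqref{eqn:FK} of the paths that stay in $B$ up to time $t$.

\begin{lem}\label{lem:ball}
$\|u(t,\cdot)-e^{tH}\delta_O\|_1\le1$.
\end{lem}

\begin{proof}
If $\sup_{s\le t}|X_s|=r>R$, then $\int_0^t\xi(X_s)\,ds\le r$ by (a). By Lemma
\ref{lem:walk}, the paths that leave $B$ therefore contribute at most
$\sum_{r>R}\#B_r\,(e^2t/r)^r\le\sum_{r>R}\#B_r\,2^{-r}\le1$.
\end{proof}

\subsection{Eigenvalues and eigenfunctions}

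We use Gershgorin's theorem \cite[Theorem 6.1.1]{HJ13} in the following form.
Let $A$ be a real symmetric matrix, and let $I_x$ be a closed interval with
centre $A(x,x)$ and radius at least $\sum_{y\ne x}|A(x,y)|$. Then every
eigenvalue of $A$ lies in some $I_x$, and an interval that meets none of the
others contains exactly one eigenvalue, counted with multiplicity.

\begin{prop}\label{prop:spectral}
The matrix $H$ has distinct simple eigenvalues $(\lambda_z)_{z\in F}$, with
eigenfunctions $(\phi_z)_{z\in F}$, such that:
\begin{enumerate}[(i)]
\item $|\lambda_z-\zeta(z)|\le\sqrt g$, and all other eigenvalues are at most
$h$;
\item $\phi_z(z)=1$ and $\|\phi_z-\delta_z\|_1\le1/\sqrt g$;
\item $\log|\phi_z(O)|=-|z|\log\zeta(z)+o(w)$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Take $I_x=[\xi(x)-2\deg x,\,\xi(x)]$, which has centre $\zeta(x)$ and radius
$\deg x$. Let $z\in F$ and $x\in B\setminus\{z\}$. Whichever of the two has the
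larger potential is in $F$, so its interval has length at most $2\sqrt g$ by
(b). By (c), the distance between $I_z$ and $I_x$ is then at least
$2g-2\sqrt g\ge g$. Hence $I_z$ contains exactly one eigenvalue $\lambda_z$. The
remaining eigenvalues lie in $\bigcup_{x\in B\setminus F}I_x\subset(-\infty,h]$.
This proves (i), and also shows that
\begin{equation}\label{eqn:dominance}
|\lambda_z-\zeta(x)|\ge g+\deg x\qquad\text{for all }x\in B\setminus\{z\}.
\end{equation}

(ii) An eigenfunction $\phi$ for $\lambda_z$ satisfies
\begin{equation}\label{eqn:eigen}
(\lambda_z-\zeta(x))\phi(x)=\sum_{y\sim x}\phi(y),\qquad x\in B.
\end{equation}
Take absolute values, use \eqref{eqn:dominance} and sum over
$x\in B\setminus\{z\}$:
\[
\sum_{x\ne z}(g+\deg x)|\phi(x)|\le\sum_{y}\deg y\,|\phi(y)|.
\]
The degree terms cancel except at $z$, leaving
$g\sum_{x\ne z}|\phi(x)|\le\deg z\,|\phi(z)|\le\sqrt g\,|\phi(z)|$. So
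$\phi(z)\ne0$, and $\phi_z=\phi/\phi(z)$ satisfies (ii).

(iii) For $x\in B\setminus\{z\}$, let $x^+$ be the neighbour of $x$ in the
direction of $z$. Starting with the vertices furthest from $z$, define
\begin{equation}\label{eqn:m}
m_x=\lambda_z-\zeta(x)-\sum_{y\in B\setminus\{z\}:\,y^+=x}\frac1{m_y}.
\end{equation}
By induction, \eqref{eqn:dominance} gives $|m_x|\ge g+\deg x-(\deg x)/g\ge g$,
and \eqref{eqn:eigen} gives $\phi_z(x^+)=m_x\phi_z(x)$. Consequently
\[
\phi_z(O)=\prod_{v\prec z}\frac1{m_v}.
\]
By \eqref{eqn:m} and (i), $|m_v-\zeta(z)|\le\sqrt g+\xi(v)+2\deg v$. Both
$|m_v|$ and $\zeta(z)$ are at least $g$, so
\[
\big|\log|m_v|-\log\zeta(z)\big|
\le\log\Big(1+\frac{\sqrt g+\xi(v)+2\deg v}{g}\Big)
\le\frac{\sqrt g+\xi(v)}{g}+2\log\Big(1+\frac{\deg v}{g}\Big).
\]
Sum over $v\prec z$. By (b), Proposition \ref{prop:tree}(ii) and
$g\ge R^\delta$, the total is at most $2R/\sqrt g+2R^{1-\kappa}$. This is $o(w)$
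by \eqref{eqn:small}.
\end{proof}

\section{Almost sure localisation at two sites}\label{sec:two}

We first show that $S_t$ carries the mass, whatever its cardinality.

\begin{prop}\label{prop:mass}
For large $\tau$, on $\Et$ and for all $t\in[\tau,2\tau)$,
\[
\sum_{v\notin S_t}u(t,v)\le4\tau^{-q/4}\,U(t).
\]
\end{prop}

\begin{proof}
Expanding $\delta_O$ in an orthogonal basis of eigenfunctions of $H$ gives
\[
e^{tH}\delta_O=\sum_{z\in F}b_z\phi_z+\rho,\qquad
b_z=\frac{e^{t\lambda_z}\phi_z(O)}{\|\phi_z\|_2^2}.
\]
Here $\|\rho\|_2\le e^{th}$ by Proposition \ref{prop:spectral}(i), so
$\|\rho\|_1\le\#B\,e^{th}$. Since $1\le\|\phi_z\|_2\le\|\phi_z\|_1\le2$ and
$t\sqrt g=o(w)$, the same proposition yields
\[
\log|b_z|=L_z(t)+o(w)\qquad(z\in F).
\]
Now apply Lemma \ref{lem:psi}. We have $\Zo\in S_t\subset G$, so
$\Sigma:=\sum_{z\in S_t}|b_z|\ge e^{M_t+o(w)}$. On the other hand, $th<M_t-w$,
and $L_z(t)\le t\psi_t(z)<M_t-w$ for $z\in F\setminus S_t$. With Lemma
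\ref{lem:ball} and $\log\#B=o(w)$, this gives
\[
\Big\|u(t,\cdot)-\sum_{z\in S_t}b_z\phi_z\Big\|_1
\le C\,\#B\,e^{M_t-w+o(w)}\le e^{-w/2}\,\Sigma.
\]
Replacing each $\phi_z$ by $\delta_z$ costs at most $\Sigma/\sqrt g$, by
Proposition \ref{prop:spectral}(ii). Thus
\[
\Big\|u(t,\cdot)-\sum_{z\in S_t}b_z\delta_z\Big\|_1\le\frac{2\Sigma}{\sqrt g}.
\]
Hence $\sum_{v\notin S_t}u(t,v)\le2\Sigma/\sqrt g$ and
$U(t)=\|u(t,\cdot)\|_1\ge\Sigma/2$. As $\sqrt g=\tau^{q/4}$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
The bounds in Lemma \ref{lem:good} and Proposition \ref{prop:gap}(ii) are
summable over $\tau=2^n$. So, $\cP$-almost surely, for all large $\tau$ the
event $\Et$ holds and $\#S_t\le2$ for every $t\in[\tau,2\tau)$. In that case
$S_t\subset\{\Zo,\Zt\}$, and Proposition \ref{prop:mass} gives
\[
1-\frac{u(t,\Zo)+u(t,\Zt)}{U(t)}=O(t^{-q/4}).
\]
By Proposition \ref{prop:tree} this applies to $\bP$-almost every tree, so the
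convergence holds $P$-almost surely.
\end{proof}

\section{Localisation at one site with high probability}\label{sec:one}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Given $t$, let $\tau$ be the power of $2$ with $t\in[\tau,2\tau)$. By Lemma
\ref{lem:good} and Proposition \ref{prop:gap}(i), with $\cP$-probability tending
to $1$ the event $\Et$ holds and $S_t=\{\Zo\}$. Proposition \ref{prop:mass} then
gives $u(t,\Zo)/U(t)\ge1-4\tau^{-q/4}$. This proves convergence in
$\cP$-probability for $\bP$-almost every tree, and bounded convergence gives
convergence in $P$-probability.
\end{proof}

\end{document}
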